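\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=.9in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\bs}{\operatorname{LGP}}
\newcommand{\sm}[4]{{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
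\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Exceptions to the local-global principle for isogenies]{The exceptions to the local-global principle for cyclic isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isogeny class of elliptic curves over a number field $K$ may have a cyclic isogeny of degree $N$ modulo almost every prime without having one over $K$. Vogt showed that, for all but eleven values of $N$, this happens for only finitely many $j$-invariants. We classify the exceptions for every $N$, determine exactly the pairs $(K,N)$ for which there are infinitely many, and count them. If $K$ does not contain the Hilbert class field of an imaginary quadratic field, we show that all the other degrees together contribute finitely many $j$-invariants. We also let $K$ vary over all fields of bounded degree.
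\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and write $\C(E)=\C(E/K)$ for its $K$-isogeny class. The class \defi{has an $N$-isogeny} if two of its members are joined by a $K$-rational cyclic isogeny of degree $N$. It has an $N$-isogeny \defi{locally} if, for almost all primes of $K$, the isogeny class of the reduction of $E$ has one over the residue field. A class with the second property but not the first \defi{fails $\bs_N$}, the local-global principle for $N$-isogenies. Put
\[\Sigma(K,N)=\{j(E) : \C(E/K) \text{ fails } \bs_N\}.\]

The analogous principle for torsion points is a theorem of Katz \cite{katz}. Sutherland \cite{sutherland} discovered that it can fail for isogenies of prime degree, and these failures were analyzed by Anni \cite{anni} and Banwait--Cremona \cite{bc}. Vogt took up composite degrees. Her main theorem \cite[Theorem 1]{vogt} says that $\Sigma(K,N)$ is finite unless
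\[N\in\{5,7,8,10,24,25,32,40,49,50,72\},\]
and that the union of the $\Sigma(K,N)$ over all $N$ prime to $70$ is finite.

\begin{question}
For which $K$ and $N$ is $\Sigma(K,N)$ infinite? Once these $N$ are set aside, do only finitely many exceptions remain?
\end{question}

Let $L(K)$ be the set of $N$ for which $K$ meets a condition in the following table. Here $i=\sqrt{-1}$, and ranks are taken over $K$.
\[
\begin{array}{c|l|c}
N & \text{condition on } K & \text{growth}\\ \hline
5,\,25 & \sqrt5\in K & T^{2/15}\\
10,\,50 & \sqrt5\in K, \text{ and } X_0(50)/w_{25} \text{ has rank } r>0 & (\log T)^{r/2}\\
7,\,49 & \sqrt{-7}\notin K, \text{ and } X_0(49) \text{ has rank } r>0 & (\log T)^{r/2}\\
8 & i\in K & T^{1/3}\\
24 & i\in K & T^{1/12}\\
40 & i\in K, \text{ and } X_0(20) \text{ has rank } r>0 & (\log T)^{r/2}\\
72 & i\in K, \text{ and } X_0(36) \text{ has rank } r>0 & (\log T)^{r/2}\\
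32 & \sqrt2\in K(i) & T^{1/12}\\
32 & \sqrt2\notin K(i),\ i\notin K, \text{ and } y^2=x^3-x \text{ has rank } r>0 & (\log T)^{r/2}
\end{array}
\]
Call $p$ a \defi{CM prime} for $K$ if it splits in an imaginary quadratic field whose Hilbert class field lies in $K$. We prove the following in Section \ref{jinvs}.

\begin{ithm}\label{main}
Let $K$ be any number field.
\begin{enumerate}[1.]
\item The set $\Sigma(K,N)$ is infinite if and only if $N\in L(K)$. In that case the number of $j\in\Sigma(K,N)$ of relative height $H_K(j)\le T$ has the order of magnitude shown in the table.
\item For every $B$, the union of the $\Sigma(K,N)$ over all $N$ that are not of the form $N_0M$, with $N_0\in L(K)$ and $M$ a possibly empty product of CM primes greater than $B$, is finite.
\end{enumerate}
In particular, $\bigcup_{N\geq1}\Sigma(K,N)$ is finite if and only if $L(K)$ is empty. If $K$ does not contain the Hilbert class field of an imaginary quadratic field, for instance if $K$ has a real place, then
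\begin{equation}\label{union}
\bigcup_{N\notin L(K)}\Sigma(K,N)\quad\text{is finite.}
\end{equation}
\end{ithm}

No element of $L(K)$ is prime to $70$, so this contains both parts of Vogt's theorem. The criteria for $N=5$ and $N=7$ come from \cite{sutherland,anni,bc}.

The last row of the table comes from right triangles of area $1$. For squarefree $D\neq1$, the set $\Sigma(\qq(\sqrt D),32)$ is infinite exactly when $|D|=2$ or $|D|$ is a congruent number. The triangle $(3,4,5)$ gives the exception $y^2=x(x-9)(x+16)$ over $\qq(\sqrt6)$.

\begin{rem}
The range of $N$ in \eqref{union} is the largest possible. We do not prove \eqref{union} when $K$ has CM primes and $L(K)$ is nonempty. In that case it is equivalent to a special case of Serre's uniformity question; see the end of Section \ref{jinvs}. When $\sqrt5\in K$, part 2 uses the zero-free half-plane of the recent preprint \cite{liu}, for which GRH could be substituted. Nothing else in the theorems of this introduction depends on that preprint.
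\end{rem}

Theorem \ref{main} rests on a complete description of the exceptions. Both the local and the global condition can be tested one prime power at a time. For odd $\ell$, and for $m\geq1$, define
\begin{align*}
H(\ell^m)&=\left\{\sm{u^2}001,\ \sm0{u^2}10 : u\in(\zz/\ell^m\zz)^\times\right\}\subset\PGL_2(\zz/\ell^m\zz),\\
S(2^m)&=\{\lambda(1+2^mA) : \lambda\in\zz_2^\times,\ A\in\Mat_2(\zz_2),\ \tr A\text{ even}\}\subset\GL_2(\zz_2).
\end{align*}

\begin{ithm}\label{odd}
Let $\ell$ be odd, $n\geq1$ and $m=\lceil n/2\rceil$. Then $\C(E)$ has an $\ell^n$-isogeny locally if and only if it has one over $K$, or, for some $E'\in\C(E)$, the image of Galois in $\PGL_2(\zz/\ell^m\zz)$ is
\begin{enumerate}[(a)]
\item conjugate to a subgroup of $H(\ell^m)$, or
\item isomorphic to $A_4$, $S_4$ or $A_5$, and of order dividing $\ell-1$.
\end{enumerate}
\end{ithm}

The case $n=1$ is in \cite{sutherland,anni,bc}. For classes with an $\ell$-isogeny, \cite[Proposition 3]{vogt} describes the image at the first power of $\ell$ for which the principle fails. Theorem \ref{odd} treats all powers. At the prime $2$, Vogt listed the exceptional groups for $n\le6$ by computer. The next theorem covers every $n$ and is proved by hand.

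\begin{ithm}\label{two}
Let $E/K$ be an elliptic curve.
\begin{enumerate}[1.]
\item The class $\C(E)$ never fails $\bs_2$, $\bs_4$ or $\bs_{16}$. It has an $8$-isogeny locally if and only if it has an $8$-isogeny, or it has a $4$-isogeny and $i\in K$.
\item Let $n\geq5$. Then $\C(E/K)$ has a $2^n$-isogeny locally if and only if it has a $16$-isogeny and one of the following holds:
\begin{enumerate}[(a)]
\item $\C(E/K(i))$ has a $2^n$-isogeny;
\item $n=2m+1$, and the $2$-adic image of some member of $\C(E/K(i))$ lies in $S(2^m)$.
\end{enumerate}
\end{enumerate}
\end{ithm}

The classification also lets the field vary. Let $\Sigma_d(N)$ be the union of the $\Sigma(K,N)$ over all $K$ of degree at most $d$, and let $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. For $N=11$, quadratic fields give no exceptions at all \cite{ghk}.

\begin{ithm}\label{degree}\hfill
\begin{enumerate}[1.]
\item If $\psi(N)\geq229d$, then $\Sigma_d(N)$ is finite. This is sharp up to the constant: if $N\equiv8\pmod{16}$ and $\psi(N)\le d$, then $\Sigma_d(N)$ is infinite.
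\item The set $\Sigma_2(N)$ is infinite if and only if $N\in\{5,7,8,24,25,32,49\}$.
\end{enumerate}
\end{ithm}

Section \ref{prelim} collects facts about modular curves, and Section \ref{rephrase} restates the problem on the Bruhat--Tits tree. Section \ref{groups} treats pro-$\ell$ groups for every $\ell$ and deduces Theorem \ref{odd}. Section \ref{attwo} proves Theorem \ref{two} and makes the case $N=32$ explicit. In Section \ref{bounded} we bound the primes that can divide an exceptional degree. Theorems \ref{main} and \ref{degree} are proved in Sections \ref{jinvs} and \ref{bdddeg}.

\section{Preliminaries}\label{prelim}

\subsection{Modular curves}
Let $G\subseteq\GL_2(\zz/N\zz)$ contain the scalars. The modular curve $X_G$ is geometrically connected over the subfield of $\qq(\zeta_N)$ fixed by $\det G$. A curve $E/K$ whose mod $N$ image is conjugate into $G$ gives a $K$-point of $X_G$ above $j(E)$. The converse holds for $j(E)\neq0,1728$. These two values affect none of our finiteness or counting statements, and we ignore them there.

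The curve $X_0(N)$ has degree $\psi(N)$ over the $j$-line. It has genus $0$ for $N\le10$ and $N=12,13,16,18,25$. It has genus $1$ for $N=11,14,15,17,19,20,21,24,27,32,36,49$, and larger genus otherwise.

Write $X_s^+(N)$ for the curve attached to the normalizer of a split Cartan subgroup. For $5\nmid M$, let $Y(M)\simeq X_0(25M)/w_{25}$ be the normalized fiber product of $X_s^+(5)$ and $X_0(M)$. It has a rational cusp.

\begin{lem}\label{genus}
The curves $Y(1)$ and $Y(2)$ have genus $0$ and $1$. The curves $Y(M)$ for $M\geq3$, and $X_s^+(25)$, have genus at least $2$.
\end{lem}

\begin{proof}
We use $g=1+\mu/12-\nu_2/4-\nu_3/3-\nu_\infty/2$. The degree and the numbers of elliptic points and cusps, $(\mu,\nu_2,\nu_3,\nu_\infty)$, are $(15,3,0,3)$ for $X_s^+(5)$ and $(375,11,0,15)$ for $X_s^+(25)$. So the latter has genus $22$. All four numbers are multiplicative over coprime levels. In terms of the invariants of $X_0(M)$, this gives
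\[g(Y(M))=1+\tfrac54\psi(M)-\tfrac34\nu_2(M)-\tfrac32\nu_\infty(M).\]
This is $0,1,3,4$ for $M=1,2,3,4$, and exceeds $6$ for primes $M\geq7$. Every other $Y(M)$ covers $Y(4)$ or some $Y(p)$ with $p$ odd.
\end{proof}

\subsection{Passing to an isogenous curve}\label{isog}
A geometric isogeny class contains only finitely many $j$-invariants of bounded degree. For non-CM curves this follows from Serre's open image theorem \cite{serre}, and for CM curves from the growth of class numbers. So in proving that a set of $j$-invariants is finite, we may replace each curve by an isogenous one. In particular, by Faltings' theorem, it suffices to show that each isogeny class gives a point on one of finitely many modular curves of genus at least $2$, over a fixed number field.

\section{Rephrasing on the tree}\label{rephrase}

Let $\T$ be the tree of homothety classes of lattices in $\qq_\ell^2$. The vertices at distance $k$ from $[\Lambda]$ correspond to the lines (free rank one summands) of $\Lambda/\ell^k\Lambda$. For a closed subgroup $G\subseteq\GL_2(\zz_\ell)$, let $\T^G$ be its fixed subtree and let $\diam G\le\infty$ be the diameter of $\T^G$. We write $\pp G$ for the projective image of $G$, and $v$ for the $\ell$-adic valuation.

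Say that $G$ satisfies $(R_n)$ if the characteristic polynomial $\chi_g$ of every $g\in G$ has a root modulo $\ell^n$. Neither $\T^G$ nor $(R_n)$ changes on adjoining scalars, so we assume throughout that $G\supseteq\zz_\ell^\times$.

Let $G$ be generated by the scalars and the $\ell$-adic image of $E$. The $G$-stable lattices are the Tate modules of the members of $\C(E)$. Together with \cite[Lemma 3.3]{vogt}, this gives
\begin{align*}
\C(E)\text{ has an $\ell^n$-isogeny}&\iff\diam G\geq n,\\
\C(E)\text{ has an $\ell^n$-isogeny locally}&\iff G\text{ satisfies }(R_n).
\end{align*}

\begin{lem}\label{roots}
Let $g\in\GL_2(\zz_\ell)$.
\begin{enumerate}[(i)]
\item If $g$ fixes a path of length $n$, then $\chi_g$ has a root modulo $\ell^n$.
\item If $g=1+\ell^mA$, then $\chi_g$ has a root modulo $\ell^{2m+k}$ if and only if $\chi_A$ has a root modulo $\ell^k$.
\item If $\ell=2$, $\det g\equiv3\pmod4$, and $\chi_g$ has a root modulo $8$, then it has a root in $\zz_2$.
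\end{enumerate}
\end{lem}

\begin{proof}
In (i), $g$ is triangular modulo $\ell^n$ on the lattice at one end of the path. In (ii), we have $\chi_g(1+x)=x^2-\ell^m\tr(A)x+\ell^{2m}\det A$, so a root must have $v(x)\geq m$. In (iii), write $\chi_g\equiv(x-u)(x-w)\pmod8$. Then $uw\equiv3\pmod4$, so $v(\chi_g'(u))=v(u-w)=1$, and Hensel's lemma applies.
\end{proof}

Suppose that $D=\diam G$ is finite and positive. Choose a basis of $\qq_\ell^2$ such that the vertices $x_k=[\zz_\ell e_1+\ell^k\zz_\ell e_2]$, for $0\le k\le D$, form a longest path in $\T^G$. Every element of $G$ is then a scalar multiple of a unique matrix
\begin{equation}\label{form}
\begin{pmatrix}a&b\\ \ell^Dc&1\end{pmatrix},\qquad a\in\zz_\ell^\times,\quad b,c\in\zz_\ell.
\end{equation}
The following description of $\T^G$ is known; see \cite{bch,ow}.

\begin{lem}\label{tube}
There are a path $I$ and an integer $r\geq0$ such that $\T^G$ is the set of vertices within distance $r$ of $I$. The normalizer of $G$ preserves $I$.
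\end{lem}

\begin{proof}
Let $w$ be a vertex at distance $e\geq1$ from our longest path, with nearest vertex $x_k$. If $w$ is fixed, then $e\le\min(k,D-k)$ by maximality. Assume this inequality. On the lattice $x_k$, the matrix \eqref{form} is $\sm a001$ modulo $\ell^e$, and $w$ corresponds to a line spanned by a vector with two unit coordinates. So $w$ is fixed exactly when $a\equiv1\pmod{\ell^e}$ throughout $G$.

Let $r$ be the largest integer $r\le D/2$ with $a\equiv1\pmod{\ell^r}$ throughout $G$, and take $I=[x_r,x_{D-r}]$. Then $I$ is the set of vertices whose ball of radius $r$ lies in $\T^G$, which gives the last claim.
\end{proof}

\section{Group theoretic analysis}\label{groups}

\subsection{Pro-$\ell$ groups}
In this subsection $\ell$ is any prime.

\begin{lem}\label{linear}
Let $W$ be a subspace of $\Mat_2(\ff_\ell)/\ff_\ell$ in which every element has an eigenvalue in $\ff_\ell$. Then either $W$ has a common eigenvector, or $\ell=2$ and $W$ is the plane of trace zero classes.
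\end{lem}

\begin{proof}
We may assume $\dim W\geq2$. For odd $\ell$, identify the ambient space with the trace zero matrices. The quadratic form $-\det$ takes only square values on $W$, so $W$ contains no nondegenerate plane. Hence $W$ is the orthogonal complement of a nonzero nilpotent matrix, and it preserves the kernel of that matrix.

For $\ell=2$, exactly one class has no eigenvalue. Four of the seven planes avoid it: the stabilizers of the three lines, and the trace zero plane.
\end{proof}

For odd $\ell$, the next statement also follows from \cite[Proposition 3]{vogt}. We borrow from that paper the idea of studying the kernel of the ratio of the diagonal characters.

\begin{prop}\label{key}
Suppose that $\pp G$ is pro-$\ell$, that $D=\diam G$ is finite, and that $G$ satisfies $(R_{D+1})$. If $\ell=2$, suppose also that $D\le3$ or that $\det G\subseteq1+4\zz_2$. Then $\ell=2$ and $D=2m\geq2$. Moreover, $G$ is conjugate in $\GL_2(\qq_2)$ to a subgroup of $S(2^m)$, and $G$ does not satisfy $(R_{D+2})$.
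\end{prop}

\begin{proof}
A pro-$\ell$ group fixing a vertex fixes one of its $\ell+1$ neighbors, so $D\geq1$. Use the coordinates \eqref{form}. The function $a \bmod \ell^D$ is a homomorphism, and it is trivial modulo $\ell$. Hence $\bar b=b\bmod\ell$ and $\bar c=c\bmod\ell$ are homomorphisms $G\to\ff_\ell$. Put
\[m=\lceil D/2\rceil,\qquad G_0=\{g\in G: a\equiv1\bmod\ell^m\},\qquad s=\min_{g\in G}v(a-1).\]
If $\ell=2$ and $D\geq4$, the hypothesis on determinants gives $s\geq2$. If $D\le3$, then $m\le2$. So $G/G_0$ is cyclic in all cases.

\smallskip\noindent\textbf{Step 1: some element of $G_0$ has $\bar b\bar c\neq0$.}
Suppose that $\bar c$ vanishes on $G_0$. If $G=G_0$, then $G$ fixes $x_{D+1}$, which is impossible. Otherwise $s\le m-1$, so $2s<D$. The map $(a-1)/\ell^s\bmod\ell$ is a nonzero homomorphism on the cyclic group $G/G_0$, so $\bar c$ is $\mu$ times this map for some $\mu\in\zz$. Put $z=\mu\ell^{D-s}$. Since $v(z^2)\geq D+1$, we have
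\[\ell^Dc+z\equiv(a+bz)z\pmod{\ell^{D+1}}\]
throughout $G$. Thus $G$ preserves the line spanned by $(1,z)$ modulo $\ell^{D+1}$, which contradicts $\diam G=D$.

Reversing the path replaces $(a,b,c)$ by $(1/a,c/a,b/a)$, so $\bar b$ does not vanish on $G_0$ either. Step 1 follows, because no group is the union of two proper subgroups.

\smallskip\noindent\textbf{Step 2: $D$ is even.}
For the element of Step 1, we have $\chi_g(1+x)=x(x-a+1)-\ell^Dbc$. By $(R_{D+1})$, some $x$ has $v(x(x-a+1))=D$. This valuation is even if $v(x)<m$, and is at least $2m$ otherwise. Hence $D=2m$.

\smallskip\noindent\textbf{Step 3: $\ell=2$ and $G\subseteq S(2^m)$.}
Pass to the lattice $x_m$. There the elements of $G_0$ are scalar multiples of
\[1+\ell^mA,\qquad A=\begin{pmatrix}(a-1)/\ell^m&b\\c&0\end{pmatrix}.\]
The classes of these $A$ form a subspace $W\subseteq\Mat_2(\ff_\ell)/\ff_\ell$. By Lemma \ref{roots}(ii), it satisfies the hypothesis of Lemma \ref{linear}.

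Suppose $G\neq G_0$. Then $m\geq2$ and $D\geq4$, so $s\geq2$ if $\ell=2$. Raise an element with $v(a-1)=s$ to the power $\ell^{m-s}$. The result has $v(a-1)=m$ and $\bar b=\bar c=0$, so $\sm1000\in W$. Therefore $W$ has a common eigenvector, which must lie on a coordinate axis. This contradicts Step 1, so $G=G_0$.

If $W$ had a common eigenvector, then $G$ would be scalar modulo $\ell^m$ and triangular modulo $\ell^{m+1}$. It would then fix a path of length $2m+1$. So $\ell=2$ and $W$ is the trace zero plane, whence $G\subseteq S(2^m)$.

\smallskip\noindent\textbf{Step 4: $(R_{2m+2})$ fails.}
For $A$ of even trace, put $\delta(A)=\big((A_{11}-A_{22})/2\big)^2+A_{12}A_{21}$. Its residue modulo $4$ depends only on $A$ modulo $4$. Since $\chi_A(x)=(x-\tfrac12\tr A)^2-\delta(A)$, condition $(R_{2m+2})$ would force $\delta(A)\equiv0,1\pmod4$ whenever $1+2^mA\in G$.

Choose $g=1+2^mA$ and $g'=1+2^mA'$ in $G$ with $A\equiv\sm0100$ and $A'\equiv\sm0010$ modulo $2$. As $A'^2\equiv0\pmod2$, we get
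\[gg'^2=1+2^mA'',\qquad A''\equiv A+\sm0020\pmod4.\]
Thus $\delta(A'')\equiv\delta(A)+2\pmod4$, and the two residues cannot both lie in $\{0,1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}
Now let $\ell$ be odd. The following fact is in \cite{anni,bc}.

\begin{lem}\label{platonic}
Let $C\subset\PGL_2(\ff_\ell)$ be isomorphic to $A_4$, $S_4$ or $A_5$, with $\ell\nmid\#C$. Every element of $C$ has an eigenvalue in $\ff_\ell$ if and only if $\#C\mid\ell-1$. In that case all determinants in $C$ are squares.
\end{lem}

\begin{proof}
An element of order $k>2$ has an eigenvalue exactly when $k\mid\ell-1$. An involution has one exactly when $-\det$ is a square. The determinant is a square on $A_4$ and $A_5$, which have no subgroup of index $2$. So their involutions have eigenvalues exactly when $4\mid\ell-1$. Given this, the transpositions in $S_4$ have eigenvalues exactly when the determinant is a square on all of $S_4$. Testing on a $4$-cycle shows that this means $8\mid\ell-1$.
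\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
In cases (a) and (b), every element is either diagonal modulo $\ell^m$ or has distinct eigenvalues in $\ff_\ell$. Hence $(R_{2m})$ holds, by Lemma \ref{roots}(i) and Hensel's lemma.

Conversely, suppose that $G$ satisfies $(R_n)$ and $\diam G<n$. We may enlarge $G$ to contain every matrix congruent to $1$ modulo $\ell^n$. The reduction of $G$ does not contain $\SL_2(\ff_\ell)$, which has elements without eigenvalues. By \cite[Proposition 15]{serre}, it therefore lies in a Borel subgroup or has order prime to $\ell$. In both cases the Schur--Zassenhaus theorem gives $\pp G=P\rtimes C$, with $P$ open and pro-$\ell$, and $C$ finite of order prime to $\ell$.

The subtree $\T^P$ is finite because $P$ is open. By Proposition \ref{key}, its diameter $D$ is at least $n$. Let $I$ and $r$ be given by Lemma \ref{tube} for $P$. Then $C$ preserves $I$.

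Suppose first that $I$ is a vertex and $C\simeq A_4,S_4$ or $A_5$. Then $2r=D\geq n$, so $P$ is trivial modulo $\ell^m$ at this vertex. Lemma \ref{platonic} gives (b).

In all other cases, we claim that $C$ preserves a path of length $D$ in $\T^P$. Note that $C\neq1$, since $\diam G<D$. Each $h\neq1$ in $C$ has distinct eigenvalues in $\ff_\ell$, so $\T^h$ is a doubly infinite path.

If $I$ is a vertex, then $C$ is cyclic or dihedral, and we let $C_0\neq1$ be a cyclic normal subgroup. Otherwise let $C_0$ be the pointwise stabilizer of $I$. This is normal of index at most $2$, and it is cyclic because it fixes an edge. If $C_0=\langle h\rangle\neq1$, then $\T^h$ is $C$-stable and contains $I$, so $\T^h\cap\T^P$ is the required path. If $C_0=1$, then $C=\{1,h\}$ with $h$ reversing $I$. In that case take the path $[x,hx]$, where $x$ is an end of a longest path in $\T^P$. This proves the claim.

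The group $G$ preserves this path and cannot fix it pointwise, so some element reverses it. As $G$ fixes a vertex of $\T$, it inverts no edge. Hence $D$ is even and $D\geq2m$. At the midpoint, $G$ permutes two independent lines modulo $\ell^m$, and some element exchanges them. Each such element has the form $\sm0y10$ up to scalars, and $y$ is a square by $(R_1)$. Every other element is a product of two of these. This gives (a).
\end{proof}

\begin{cor}\label{oddcor}
Suppose that $\C(E/K)$ fails $\bs_{\ell^n}$ with $\ell$ odd, and let $m=\lceil n/2\rceil$.
\begin{enumerate}[(i)]
\item If $\ell\equiv1\pmod4$, then $\sqrt\ell\in K$.
\item If $\ell\equiv3\pmod4$, then case (a) holds and $\C(E/K(\sqrt{-\ell}))$ has an $\ell^{2m}$-isogeny.
\item If $\C(E)$ has an $\ell$-isogeny, then it has an $\ell^2$-isogeny.
\item We have $\ell^n\neq3,9$.
\end{enumerate}
\end{cor}

\begin{proof}
The determinant is the cyclotomic character. In (i), all determinants are squares. In (ii), the elements of $H(\ell^m)$ with square determinant are the diagonal ones. For (iii), the mod $\ell$ image of $E'$ has order prime to $\ell$, so a stable line has a stable complement. For (iv), the group $H(3)$ preserves two lines.
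\end{proof}

\section{The prime $2$}\label{attwo}

\begin{proof}[Proof of Theorem \ref{two}]
If $G$ satisfies $(R_1)$, then its reduction modulo $2$ has no element of order $3$, so $G$ is pro-$2$.

Suppose that $G$ satisfies $(R_n)$ and $\diam G<n\le4$. Proposition \ref{key} gives $\diam G=2$ and $n=3$, and shows that $G$ is conjugate into $S(2)$. The group $S(2)$ consists of the matrices congruent to $1$ modulo $2$ with determinant $1$ modulo $4$. So $i\in K$. Conversely, suppose that $i\in K$ and $G$ fixes a path of length $2$. Then $G$ is trivial modulo $2$ at the midpoint, so it lies in $S(2)$. By Lemma \ref{roots}(ii), each $S(2^m)$ satisfies $(R_{2m+1})$. This proves part 1.

Let $n\geq5$, and let $G^+=\{g\in G:\det g\equiv1\bmod4\}$ be the group attached to $E/K(i)$. If $G$ satisfies $(R_n)$, then $\diam G\geq4$ by part 1. If moreover $\diam G^+<n$, then Proposition \ref{key} applied to $G^+$ gives (b).

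Conversely, (a) and (b) each imply $(R_n)$ for $G^+$. If $\diam G\geq4$, then the elements outside $G^+$ have eigenvalues in $\zz_2$, by Lemma \ref{roots}(i) and (iii).
\end{proof}

For $a,b,c\in K^\times$ with $a^2+b^2=c^2$, let $E_{a,b}$ be the curve $y^2=x(x-a^2)(x+b^2)$.

\begin{prop}\label{thirtytwo}
Let $E/K$ be an elliptic curve.
\begin{enumerate}[(i)]
\item If $\sqrt2\in K(i)$, then $\C(E)$ has a $32$-isogeny locally if and only if it has a $16$-isogeny.
\item If $\sqrt2\notin K(i)$ and $i\in K$, then $\Sigma(K,32)$ is empty.
\item If $\sqrt2\notin K(i)$ and $i\notin K$, then $\C(E)$ fails $\bs_{32}$ if and only if $E$ has a $K$-isogeny of degree dividing $4$ to a quadratic twist of some $E_{a,b}$ for which one of $\pm2ab$ is a square in $K$ and none of $\pm ac,\pm bc$ is.
\end{enumerate}
\end{prop}

\begin{proof}
The group $S(4)$ consists of the matrices that are scalar modulo $4$ and have determinant $1$ modulo $8$. At the midpoint of a $G$-fixed path of length $4$, the group $G$ is diagonal modulo $4$, so $G^+$ is scalar modulo $4$. Given a $16$-isogeny, case (b) of Theorem \ref{two} therefore holds for $n=5$ exactly when $\zeta_8\in K(i)$. This proves (i) and (ii). It also shows that the exceptions in (iii) are the classes with $\diam G=4$ and $\diam G^+\geq5$.

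Call a vertex \defi{full} if all three of its neighbors are fixed, that is, if its curve has rational $2$-torsion. The interior vertices of a fixed path are full. Quadratic twisting does not affect any of this. The quotient of $y^2=x(x-u)(x-w)$ by $\langle(0,0)\rangle$ is
\[y^2=x\big(x^2+2(u+w)x+(u-w)^2\big),\]
which is full exactly when $uw$ is a square. If $(u,w)=(\alpha^2,\beta^2)$, this quotient is $y^2=x(x+(\alpha+\beta)^2)(x+(\alpha-\beta)^2)$. By the same test, one of its two other neighbors is full exactly when one of $\pm\alpha\beta$ is a square.

The midpoint of a fixed path of length $4$ is full and has two full neighbors. By the test, such curves are exactly the quadratic twists of the $E_{a,b}$. Moving each root of the cubic of $E_{a,b}$ to the origin gives
\[(u,w)=(-a^2,-c^2),\qquad(b^2,c^2),\qquad(a^2,(ib)^2).\]
So the third neighbor is full over $K(i)$ but not over $K$.

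The diameter is at least $5$ exactly when some vertex at distance $2$ from $E_{a,b}$ is full. Over $K$, this means that one of $\pm ac,\pm bc$ is a square. Over $K(i)$, it means that one of $ac,bc,iab$ is a square in $K(i)$. Since $2i=(1+i)^2$, the latter says that one of $\pm ac,\pm bc,\pm2ab$ is a square in $K$. Finally, if $\diam G=4$, then every fixed vertex is within distance $2$ of the midpoint.
\end{proof}

\section{Bounding the primes in an exceptional degree}\label{bounded}

A prime may divide an exceptional degree because the principle fails at that prime, or because it is the degree of an actual isogeny. The first kind is bounded by the inertia argument of \cite{anni,vogt}.

\begin{prop}\label{bound1}
If $\ell\geq5$ is unramified in $K$ and some $\Sigma(K,\ell^n)$ is nonempty, then $\ell\le6[K:\qq]+1$.
\end{prop}

\begin{proof}
By Corollary \ref{oddcor}, we have $\ell\equiv3\pmod4$, and some $E'$ has projective mod $\ell$ image in $H(\ell)$. The image of an inertia group above $\ell$ is then tame, hence cyclic. A generator has nonsquare determinant, so it is antidiagonal and has order $2$. But this image contains an element of order at least $(\ell-1)/(3[K:\qq])$, by a lemma of Serre \cite[Lemma 6.3]{vogt}.
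\end{proof}

For the second kind we use two results. The first refines a theorem of Momose \cite{momose}. Write $\omega$ for the mod $p$ cyclotomic character.

\begin{thm}[Larson--Vaintrob {\cite[Theorem 1]{lv}}]\label{lv}
Let $p$ be sufficiently large in terms of $K$, and let $\lambda$ be the character of a $K$-rational isogeny of degree $p$. Then either $\lambda^{12}=\omega^6$, or $\lambda^{12}=\lambda'^{12}$, where $\lambda'$ is a constituent of $E'[p]\otimes\overline{\ff}_p$ for a CM curve $E'/K$ whose CM field lies in $K$.
\end{thm}

\begin{thm}[Liu \cite{liu}, extending \cite{openai}]\label{qrh}
No finite order Hecke $L$-function of a number field vanishes in the half-plane $\operatorname{Re}s>7/8$.
\end{thm}

The following consequence uses the Frobenius argument of \cite{momose,lv}.

\begin{prop}\label{bound2}
There is a constant $B_K$ such that, if $E/K$ has an isogeny of prime degree $p>B_K$, then $p$ is a CM prime. For curves with a $4$-isogeny or a $7$-isogeny locally, this does not depend on Theorem \ref{qrh}.
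\end{prop}

\begin{proof}
Take $p$ large, and in particular unramified in $K$. Suppose that $\lambda^{12}=\lambda'^{12}$, and let $F$ be the CM field. Then $K\supseteq F(j(E'))$ contains the Hilbert class field of $F$. If $p$ were inert in $F$, then by the theory of complex multiplication $\lambda'^{12}$ would map inertia at $p$ onto $(\ff_{p^2}^\times)^{12}$. This group is not contained in $\ff_p^\times$ for $p>11$. So $p$ is a CM prime.

It remains to exclude $\lambda^{12}=\omega^6$. Let $\fr$ be a prime of $K$ whose norm is a prime $r$ with $5\le r<p^{1/6}$, and let $\phi$ be a Frobenius element in a decomposition group at $\fr$. Potentially multiplicative reduction at $\fr$ would give $\lambda(\phi)^2\in\{1,r^2\}$, and so $p\mid r^6-1$, which is impossible. Hence the reduction is potentially good.

By \cite[Theorem 3]{st}, there is an integer $t$ with $t^2\le4r$ such that $\phi$ has characteristic polynomial $x^2-tx+r$ on $T_\ell E$ for every $\ell\neq r$. As $\zeta=\lambda(\phi)^2/r$ is a sixth root of unity,
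\[t^2\equiv r(\zeta+2+\zeta^{-1})\equiv0,\ r,\ 3r\text{ or }4r\pmod p.\]
Since $4r<p$, the congruence is an equality, and so $t=0$. The polynomial is thus $x^2+r$.

Fix one such $\fr$ with $r\equiv1\pmod{28}$, depending only on $K$. Then $x^2+r$ has no root modulo $4$ or $7$. This settles the curves with a $4$-isogeny or a $7$-isogeny locally.

In general, $x^2+r$ has the root $\lambda(\phi)$ modulo $p$. So the nontrivial Hecke character $\eta=\big(\frac{\Nm(\cdot)}p\big)$ is constant on all the primes $\fr$ above. With $X=p^{1/6}$, the prime ideal theorem gives
\[\Big|\sum_{\Nm\fr<X}\eta(\fr)\log\Nm\fr\Big|\sim X,\]
where the sum is over all primes of $K$. By Theorem \ref{qrh} and the explicit formula \cite[Chapter 5]{ik}, the sum is $O_K(X^{7/8}\log^2p)$. Hence $p$ is bounded.
\end{proof}

\section{Finiteness and growth of exceptional $j$-invariants}\label{jinvs}

Put $Q=\{5,25,7,49,8,32\}$.

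\begin{prop}\label{powers}
The union $\Sigma_0$ of the sets $\Sigma(K,\ell^n)$, over all prime powers $\ell^n\notin Q$, is finite.
\end{prop}

\begin{proof}
By Proposition \ref{bound1}, we may fix $\ell$. Let $\ell\geq11$. By Corollary \ref{oddcor}(iii), an exceptional class either fails $\bs_\ell$ or gives a point of $X_0(\ell^2)$. The set $\Sigma(K,\ell)$ is finite for $\ell\geq11$ by \cite[Main Theorem]{anni}.

If $\ell=3,5$ or $7$, then $n\geq3$. Theorem \ref{odd} and Corollary \ref{oddcor} give a point of $X_0(3^4)$ over $K(\sqrt{-3})$, of $X_s^+(25)$ over $K$, or of $X_0(7^4)$ over $K(\sqrt{-7})$. If $\ell=2$, then $n\geq6$, and Theorem \ref{two} gives a point of $X_0(64)$ over $K(i)$. All these curves have genus at least $2$, so \S\ref{isog} applies.
\end{proof}

Let $J(N)$ be the set of $j(E)$ such that $\C(E/K)$ has an $N$-isogeny. The \defi{growth} of a subset of $K$ is the order of magnitude of the number of its elements with $H_K\le T$.

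\begin{lem}\label{count}
Let $X\to X(1)$ be a map of curves over $K$ of degree $\mu$. The image of $X(K)$ has growth $T^{2/\mu}$ if $X\simeq\pp^1$, and growth $(\log T)^{r/2}$ if $X$ is an elliptic curve of rank $r>0$. Adding the curves reached by $K$-isogenies of bounded degree does not change the growth. In these cases, $J(N)$ has the same growth as the image of $X_0(N)(K)$.
\end{lem}

\begin{proof}
The first statement follows from the theorems of Schanuel and N\'eron. On $X_0(n)$, the polar divisors of $j(z)$ and $j(nz)$ differ by the divisor of $\Delta(z)/\Delta(nz)$. So an isogeny of bounded degree changes $H_K(j)$ by a bounded factor, which gives the second statement.

Suppose that $\diam G\geq n$. Either some fixed vertex is at distance $n$ from that of $E$, and $E$ itself has an $\ell^n$-isogeny, or every fixed vertex is closer than that. Hence every curve counted by $J(N)$ has an isogeny of degree dividing $N$ to a curve with an $N$-isogeny.
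\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Fix $N$. Apart from $\Sigma_0$, a class failing $\bs_N$ fails $\bs_q$ for some prime power $q\parallel N$, and every such $q$ lies in $Q$. If $7\mid q$, the class has a $49$-isogeny over $K(\sqrt{-7})$. If $q$ is even, it has a $(q/2)$-isogeny over $K$.

If there are two such $q$, we get a point of $Y(4)$, $Y(7)$ or $X_0(196)$ over $K(\sqrt{-7})$. This happens for finitely many $j$. So we may assume that $q$ is unique. Then the class has an $M$-isogeny, where $M=N/q$. It gives a point of $Y(M)$, $X_0(49M)$, $X_0(4M)$ or $X_0(16M)$ over $K(\sqrt{-7})$, according as $5\mid q$, $7\mid q$, $q=8$ or $q=32$. The genus is at most $1$ only when
\[q\in\{5,25\},\ M\le2;\qquad q\in\{7,49\},\ M=1;\qquad q=8,\ M\in\{1,3,5,9\};\qquad q=32,\ M=1.\]
These pairs give eleven distinct values of $N$. For each of them, $\Sigma(K,N)$ agrees with $\Sigma(K,q)\cap J(M)$ up to a finite set. For all other $N$, the set $\Sigma(K,N)$ is finite.

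For $\ell=5,7$, Theorem \ref{odd} and Corollary \ref{oddcor}(iii) show that $\Sigma(K,\ell)=\Sigma(K,\ell^2)$. This set comes from the curves with no $\ell$-isogeny whose projective mod $\ell$ image is conjugate into $H(\ell)$.

\smallskip\noindent\textbf{\boldmath $q=5,25$.}
We need $\sqrt5\in K$, so assume this. The group $H(5)$ consists of the elements of square determinant in the normalizer of the diagonal subgroup. So $\Sigma(K,q)\cap J(M)$ is the image of $Y(M)(K)$ with $J(25M)$ removed. For $M=1$, these two sets have growth $T^{2/15}$ and $T^{1/15}$. For $M=2$, the curve $Y(2)=X_0(50)/w_{25}$ is elliptic and $J(50)$ is finite.

\smallskip\noindent\textbf{\boldmath $q=7,49$.}
By Corollary \ref{oddcor}(ii) we need $\sqrt{-7}\notin K$, so assume this. The modular curve of $H(7)\simeq S_3$ is the elliptic curve 49a3, by a computation of Elkies \cite[\S3]{sutherland}. It is $\qq$-isogenous to $X_0(49)$. At a noncuspidal $K$-point, the projective image contains an antidiagonal element. If the image is all of $H(7)$, it fixes no line, and the point is exceptional. Otherwise it has order $2$, and we get a point of the genus $3$ curve $X(7)$ over $K(\zeta_7)$. So all but finitely many $K$-points are exceptional.

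\smallskip\noindent\textbf{\boldmath $q=8$.}
By Theorem \ref{two} we need $i\in K$, and then $\Sigma(K,8)\cap J(M)=J(4M)\smallsetminus J(8M)$. The sets $J(4)$ and $J(8)$ have growth $T^{1/3}$ and $T^{1/6}$. The set $J(12)$ has growth $T^{1/12}$, while $X_0(24)$ has genus $1$. The curves $X_0(20)$ and $X_0(36)$ are elliptic, while $J(40)$ and $J(72)$ are finite.

\smallskip\noindent\textbf{\boldmath $q=32$.}
We apply Proposition \ref{thirtytwo}. In case (i), the set is $J(16)\smallsetminus J(32)$, which has growth $T^{1/12}$ because $X_0(32)$ has genus $1$. In case (ii), it is empty.

In case (iii), write $(a:b:c)=(1-t^2:2t:1+t^2)$. Replacing $t$ by $-t$ does not change $E_{a,b}$. So the condition on $\pm2ab$ amounts to a $K$-point of $y^2=t^3-t$. Apart from the points with $abc=0$, we must discard those that lift to one of the double covers
\[z^2=\pm(1-t^4),\qquad z^2=\pm2t(1+t^2).\]
Each cover is branched at the four points with $t=\pm i$, so it has genus at least $3$. Only finitely many points are lost.

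\smallskip
In each case Lemma \ref{count} now gives the stated growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Increasing $B$ strengthens the statement, so assume $B\geq\max(B_K,7)$. Let $N$ be outside the excluded form, and let $\C(E)$ fail $\bs_N$ with $j(E)\notin\Sigma_0$. Then $\C(E)$ fails $\bs_q$ for some $q\in Q$ with $q\parallel N$. Write $N=qM_1M_2$, where the prime factors of $M_1$ are at most $B$ and those of $M_2$ exceed $B$.

Let $p\mid M_2$. Since $j(E)\notin\Sigma_0$, the curve $E$ has a $p$-isogeny. So $p$ is a CM prime by Proposition \ref{bound2}. Theorem \ref{qrh} is needed here only if $5\mid q$, in which case $\sqrt5\in K$. By the assumption on $N$, it follows that $qM_1\notin L(K)$.

If $M_1\le72$, put $M'=M_1$. Otherwise, choose a divisor $M'$ of $M_1$ with $72<M'\le72B$. In both cases $qM'\notin L(K)$ and $j(E)\in\Sigma(K,qM')$. There are finitely many possible values of $qM'$, and each contributes a finite set by part 1.
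\end{proof}

\begin{rem}
Statement \eqref{union} holds for $K$ if and only if the non-CM curves with $j$-invariant in $\bigcup_{q\in Q}\Sigma(K,q)$ have isogenies of bounded prime degree. Given such a bound, we may take $M_2=1$ above, since $K$ contains finitely many CM $j$-invariants. Conversely, such a curve with a $p$-isogeny, $p>72$, contributes to $\Sigma(K,qp)$, and finitely many non-CM $j$-invariants allow only finitely many $p$.
\end{rem}

\section{Fields of bounded degree}\label{bdddeg}

\begin{lem}\label{index}
An open subgroup $G\subseteq\GL_2(\zz_\ell)$ that contains the scalars and satisfies $(R_n)$ has index at least $\psi(\ell^n)$.
\end{lem}

\begin{proof}
The proofs of Theorems \ref{odd} and \ref{two} apply to any such $G$. Conjugation in $\GL_2(\qq_\ell)$ preserves Haar measure, and hence the index. The pointwise stabilizer of a path of length $n$ has index $\psi(\ell^n)$, so we may assume that $\diam G<n$.

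For odd $\ell$, the groups in (a) and (b) have order at most $\ell^{m-1}(\ell-1)$, inside a group of order $\ell^{3m-2}(\ell^2-1)$. So the index is at least $\psi(\ell^{2m})$.

Let $\ell=2$. If $\diam G^+\geq n$, then $G^+$ has index at least $2\psi(2^n)$ because of its determinant, and we are done. The group $S(2^m)$ has index $3\cdot2^{3m-1}$. This equals $\psi(8)$ for $m=1$, and is at least $2\psi(2^{2m+1})$ for $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}, part 1]
Suppose that $\Sigma_d(N)$ is infinite. Then infinitely many of its elements share one group $G\subseteq\GL_2(\zz/N\zz)$, generated by the mod $N$ image and the scalars. Its index is at least $\psi(N)$ by Lemma \ref{index}.

Let $F\subseteq\qq(\zeta_N)$ be the field fixed by $\det G$, and put $f=[F:\qq]$. Each field $K$ involved contains $F$. So $X_G$ has infinitely many points of degree at most $d/f$ over $F$, and its gonality is at most $2d/f$ by Frey's theorem \cite{frey}. The curve $X_G/F$ has degree at least $\psi(N)/f$ over the $j$-line, so its gonality is at least $7\psi(N)/(800f)$ by Abramovich's theorem \cite{abr}. Hence $\psi(N)\le1600d/7<229d$.

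Now let $N=8M$ with $M$ odd. By Hilbert irreducibility, infinitely many $j\in\qq$ come from curves with surjective mod $N$ representation. For each, let $K$ be the fixed field of the product of $S(2)$ and a Borel subgroup modulo $M$. Then $[K:\qq]=12\psi(M)=\psi(N)$. The group $S(2)$ fixes no line modulo $4$, so its diameter is $2$, and $j\in\Sigma(K,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}, part 2]
The seven listed degrees lie in $L(K)$ for $K=\qq(\sqrt5)$, $\qq(i)$ or $\qq(\sqrt2)$, since 49a3 has positive rank over $\qq(i)$ \cite[\S3]{sutherland}. Let $N$ be any other degree.

The Jacobian $J_0(M)$ has rank $0$ over $\qq$ for $M=50,64,80,81,144$ \cite[Theorem 3.1]{sporadic}. Twisting by a quadratic character of conductor $e$ preserves the level $M$ when $e^2\mid M$. So the rank is also $0$ over $\qq(\sqrt5)$ for $M=50$, over $\qq(\sqrt{-3})$ for $M=81$, and over $\qq(i)$ for $M=64,80,144$. In particular, $10,50,40,72\notin L(K)$ when $[K:\qq]\le2$.

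By Theorem \ref{main}, each single field therefore contributes a finite set to $\Sigma_2(N)$. So we may assume that $K\not\subset\qq(\zeta_{8N})$. If the principle fails at $\ell^n\parallel N$, then either $\ell\equiv3\pmod4$, or $\ell=2$ and $n\geq5$.

A failure at $3^n$ gives a point of degree at most $2$ on $X_0(81)$ over $\qq(\sqrt{-3})$. A failure at $2^n$ with $n\geq6$ gives one on $X_0(64)$ over $\qq(i)$. These curves are not hyperelliptic and their Jacobians have rank $0$, so there are finitely many such points.

In the remaining cases, Corollary \ref{oddcor}(ii) and Theorem \ref{two} give an $N'$-isogeny over $K(\zeta_{8N})$. Here $N'$ is obtained from $N$ by rounding the exponent of each failing odd prime up to an even number. Either $32\parallel N'$, or $\ell^2\mid N'$ for some $\ell\geq7$. Also $N'\neq32,49$, by the choice of $N$. Such a curve $X_0(N')$ has genus at least $2$, and by the lists of Ogg \cite{ogg} and Bars \cite{bars} it is neither hyperelliptic nor bielliptic. By Harris--Silverman \cite{hs}, it has finitely many points of degree at most $2$ over $\qq(\zeta_{8N})$. We conclude by \S\ref{isog}.
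\end{proof}

\begin{thebibliography}{99}

\bibitem{abr} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{anni} S.~Anni, \emph{A local-global principle for isogenies of prime degree over number fields}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 745--761.

\bibitem{bc} B.~S. Banwait and J.~E. Cremona, \emph{Tetrahedral elliptic curves and the local-global principle for isogenies}, Algebra Number Theory \textbf{8} (2014), 1201--1229.

\bibitem{bars} F.~Bars, \emph{Bielliptic modular curves}, J. Number Theory \textbf{76} (1999), 154--165.

\bibitem{bch} J.~Bella\"iche and G.~Chenevier, \emph{Sous-groupes de $\GL_2$ et arbres}, J. Algebra \textbf{410} (2014), 501--525.

\bibitem{sporadic} M.~Derickx, A.~Etropolski, M.~van Hoeij, J.~S. Morrow, and D.~Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory \textbf{15} (2021), 1837--1864.

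\bibitem{frey} G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{ghk} S.~Gajovi\'c, J.~Hanselman, and A.~Koutsianas, \emph{Local-global principle for $11$-isogenies of elliptic curves is true over quadratic fields}, arXiv:2501.17602.

\bibitem{hs} J.~Harris and J.~Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem{katz} N.~M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{lv} E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu \textbf{13} (2014), 517--559.

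\bibitem{liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, preprint (2026), arXiv:2610.26835.

\bibitem{momose} F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

\bibitem{ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem{openai} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{ow} A.~Ophir and A.~Weiss, \emph{On Ribet's Lemma for $\GL_2$ modulo prime powers}, arXiv:2111.01559.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{st} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

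\bibitem{sutherland} A.~V. Sutherland, \emph{A local-global principle for rational isogenies of prime degree}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 475--485.

\bibitem{vogt} I.~Vogt, \emph{A local-global principle for isogenies of composite degree}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1496--1530. Numbering follows the corrected version, arXiv:1801.05355.

\end{thebibliography}
\end{document}
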